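# Spectral asymptotics for negative ions with a moving nucleus in a constant magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A singly charged negative ion with a clamped nucleus has infinitely many bound states in any constant magnetic field. We prove that the recoil of the nucleus leaves only finitely many. This holds for the hydrogen anion with any nuclear mass $M$, and for any atom with a simple ground state if $M$ is large. As $M\to\infty$, the number of bound states grows like $M$, and the largest angular momentum carrying a bound state grows like $M^{1/4}$. We compute both constants.

## 1. Introduction

We study the discrete spectrum of an ion with nuclear charge $Z$ and $Z+1$ electrons in a constant magnetic field of strength $B>0$. Avron, Herbst and Simon [AHS2] proved that it is infinite if the nucleus is clamped. Bezchastnov, Schmelcher and Cederbaum [BSC2, BSC3] predicted, by physical arguments and computations, that it becomes finite once the nucleus can move. To our knowledge, this has not been proved for any ion.

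The two problems differ because the threshold is formed by a neutral atom and a distant electron. If the atom is clamped, their relative motion at low energy is one-dimensional, and an arbitrarily weak attraction binds. A neutral atom of finite mass moves freely across the field, and this restores the two missing dimensions.

In Section 2 we separate the centre of mass and study the energy of the moving atom.

In Section 3 we prove that the number $\mathcal N(M)$ of bound states is finite, where $M$ is the ratio of the nuclear and electron masses. For $Z=1$ this holds for all $B$ and $M$. For $Z\ge2$ we assume that the clamped atom has a simple ground state and that $M$ is large. We also prove that
$$\mathcal N(M)\sim\frac M{2B}\sum_i\varepsilon_i\qquad(M\to\infty),$$
where $\varepsilon_i$ are the binding energies of the clamped ion.

In Section 4 we determine how much of the Avron–Herbst–Simon series survives. It terminates at the angular momentum
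$$j_*(M)\,(1+o(1)),\qquad j_*(M)=\Big(\frac{\pi\Lambda B}{54}\Big)^{1/2}M^{1/4},$$
where $\Lambda$ is an explicit combination of the polarizabilities and the quadrupole moment of the atom.

Appendices A.1–A.3 treat three auxiliary operators. Related work is discussed in the Comments.

## 2. The ion and the atom

### 2.1. Separation of the centre of mass

The electron has mass $1/2$ and the nucleus has mass $M/2$. Constants may depend on $Z$ and $B$. For one electron put
$$A(x)=\tfrac B2(-x_2,x_1,0),\qquad \Pi=p-A,\qquad k=p+A,$$
$$h=(\sigma\cdot\Pi)^2=\Pi^2-B\sigma_3=p_3^2+h_\perp .$$
Then $[\Pi_1,\Pi_2]=iB=-[k_1,k_2]$, and the components of $\Pi$ commute with those of $k$.

Let $\mathcal P$ project onto $\ker h_\perp$, so that $h_\perp\ge2B(1-\mathcal P)$. This kernel has an orthonormal basis $\psi_s$, $s\ge0$, with
$$L_3\psi_s=s\psi_s,\qquad(k_1+ik_2)\psi_s=\sqrt{2B(s+1)}\,\psi_{s+1}.$$
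Here $L_3$ is the orbital angular momentum. Under $|\psi_s|^2dx_\perp$, the variable $\tau=B|x_\perp|^2/2$ has the distribution $\tau^se^{-\tau}d\tau/s!$.

The clamped Hamiltonian on $\mathcal H_n=\bigwedge^nL^2(\mathbb R^3;\mathbb C^2)$ is
$$H_n=\sum_l\big(h_l-Z|y_l|^{-1}\big)+\sum_{l<m}|y_l-y_m|^{-1}.$$
On $\mathcal H_n$, the symbols $k$ and $L_3$ denote sums over the electrons.

For a moving nucleus we centre the potential at its position $x_0$ and add $M^{-1}(p_0+ZA(x_0))^2$. Conjugation by $e^{-ix_0\cdot k}$ gives (cf. [AHS1])
$$H_n+M^{-1}|p_0-(n-Z)A(x_0)-k|^2 .$$
For $n=Z$ the momentum $p_0$ is conserved, and the fibres are
$$H_M(P)=H_Z+M^{-1}|P-k|^2,\qquad P\in\mathbb R^3 .$$

For $n=Z+1$ the conserved component $p_{0,3}$ only adds the energy $p_{0,3}^2/(M+n)$, and we set it to zero. We also discard the infinite Landau degeneracy of $p_0-A(x_0)$. What remains is
$$\mathbf H_M=H_{Z+1}+M^{-1}|\boldsymbol\pi-k|^2\quad\text{on }\mathcal H_{Z+1}\otimes\mathcal F. \tag{2.1}$$
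Here $\mathcal F$ has an orthonormal basis $e_n$, $n\ge0$, and $\boldsymbol\pi=(\pi_1,\pi_2,0)$ satisfies
$$(\pi_1+i\pi_2)e_n=\sqrt{2Bn}\,e_{n-1},\qquad\nu e_n=ne_n,\qquad\boldsymbol\pi^2=B(2\nu+1).$$
The operator $\mathbf H_M$ commutes with the angular momentum $\mathcal J=L_3-\nu$.

All operators are defined by their quadratic forms $T[\cdot]$ on smooth compactly supported functions, tensored with finite combinations of the $e_n$. We write $N^-(T)$ for the maximal dimension of a subspace on which $T[\cdot]<0$. The detachment threshold and the number of bound states are
$$\Sigma_M=\inf_P\inf\operatorname{Spec}H_M(P),\qquad\mathcal N(M)=N^-(\mathbf H_M-\Sigma_M).$$

Let $E=\inf\operatorname{Spec}H_Z$. Clearly $\Sigma_M\ge E$. We assume throughout that

**(S)** $E$ is a simple isolated eigenvalue of $H_Z$.

For $Z=1$ this holds for every $B$. Indeed, the ground state of hydrogen has $L_3=0$ by [AHS2], and in that sector it is unique by the Perron–Frobenius theorem.

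Let $\phi$ be the normalized ground state and $\gamma_0$ the gap above $E$. Put
$$G=H_Z-E+\gamma_0|\phi\rangle\langle\phi|\ \ge\ \gamma_0 .$$

### 2.2. The neutral atom

Suppose that the bottom $E_M$ of the spectrum of $H_M(0)$, $M\le\infty$, is a simple isolated eigenvalue. Let $\phi_M$ be its normalized eigenfunction and $Q=1-|\phi_M\rangle\langle\phi_M|$. We record three consequences.

First, $\phi_M$ has a definite parity under $y\mapsto-y$ and is an eigenfunction of $L_3$. In particular, $\langle\phi_M,k\phi_M\rangle=0$.

Second, for some $a>0$,
$$\|e^{a|y|}\phi_M\|\le C. \tag{2.2}$$
Indeed, $u=e^{a\min(|y|,r)}\phi_M$ satisfies $(H_M(0)-E_M)[u]\le Ca^2\|u\|^2$. Choose $r_0$ with $\|1_{|y|>r_0}\phi_M\|\le\frac12$. Then $|\langle\phi_M,u\rangle|\le e^{ar_0}+\frac12\|u\|$. For small $a$, the gap now bounds $\|u\|$ independently of $r$. The constants depend only on the gap, on $r_0$ and on a lower bound for $M$.

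Third, for $\psi=t\phi_M+v$ with $v\perp\phi_M$,
$$(H_M(P)-E_M)[\psi]=\frac{|P|^2}M|t|^2-\frac4M\operatorname{Re}\langle tP\cdot k\phi_M,v\rangle+(H_M(P)-E_M)[v]. \tag{2.3}$$

We call $M$ *regular* if, in addition, $E_M=\Sigma_M$ and there are $\kappa,\gamma>0$ with
$$H_M(P)-\Sigma_M\ge\kappa|P|^2(1-Q)+\gamma Q\qquad\text{for all }P. \tag{2.4}$$

**Proposition 2.1.** *All large $M$ are regular, with $\kappa=1/(2M)$ and $\gamma=\gamma_0/2$. As $M\to\infty$, we have $\Sigma_M=E+O(M^{-1})$ and $\phi_M\to\phi$, and (2.2) holds uniformly. Moreover, for each $\delta>0$ and $M\ge M(\delta)$,*
$$H_M(P)-\Sigma_M\ge(1-\delta)\big(M^{-1}|P|^2(1-Q)+QGQ\big). \tag{2.5}$$

*Proof.* By (2.2) for $M=\infty$, the function $\phi$ lies in the form domain of $H_M(0)$. Hence $E\le E_M\le E+C/M$, while the second min–max value is at least $E+\gamma_0$. So $E_M$ is simple and isolated for large $M$.

From
$$(H_Z-E)[\phi_M]+M^{-1}\|k\phi_M\|^2\le C/M$$
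we get $\|k\phi_M\|\le C$ and, after a choice of phases, $\phi_M\to\phi$. Thus (2.2) is uniform.

The middle term of (2.3) is at least $-\delta|P|^2|t|^2/M-C\|v\|^2/(\delta M)$. The last term is at least
$$G[v]-\gamma_0|\langle\phi-\phi_M,v\rangle|^2-CM^{-1}\|v\|^2=(1-o(1))G[v].$$
This proves (2.5) with $E_M$ in place of $\Sigma_M$. In particular, $E_M=\Sigma_M$. ∎

**Proposition 2.2.** *If $Z=1$, every $M>0$ is regular.*

*Proof.* By Proposition A.3, $E_M=\Sigma_M$ is simple and isolated, and
$$H_M(P)-\Sigma_M\ge c\min(|P|^2,1). \tag{2.6}$$
Since $k$ is form bounded with respect to $H_M(0)$, identity (2.3) gives
$$H_M(P)-\Sigma_M\ge cQ-C|P|^2$$
for small $P$. For all $P$, the inequality $\|(P-k)\psi\|\ge|P||\langle\phi_M,\psi\rangle|-C\|\psi\|$ gives
$$H_M(P)-\Sigma_M\ge(2M)^{-1}|P|^2(1-Q)-C.$$
Add a small multiple of the first bound to (2.6) when $P$ is small, and a small multiple of the second otherwise. This yields (2.4). ∎

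## 3. The number of bound states

### 3.1. Preliminary analysis: the exterior zone

Let $M$ be regular. We use the IMS formula, in which a partition $\sum\theta_l^2=1$ produces an error potential bounded by $(1+(Z+1)/M)\sum|\nabla\theta_l|^2$.

Write $y=(y',x)$, where $x=y_{Z+1}$, and put $c_0=(2Z+2)^{-1/2}$. Let $\eta$ be smooth, zero on $(-\infty,c_0^2]$ and positive elsewhere. Define
$$\theta_l=\eta_l\Big(\sum_m\eta_m^2\Big)^{-1/2},\qquad\eta_l=\eta(|y_l|^2/|y|^2).$$
On the support of $\theta_{Z+1}$ we have $|x|\ge c_0|y|$. On the set $|y'|<c_0|x|$ all $\theta_l$ are constant.

The last electron interacts with the atom through
$$I=-Z|x|^{-1}+\sum_{l\le Z}|x-y_l|^{-1}.$$
Put $I_1=I$ for $|y'|<c_0|x|$, and $I_1=-C_1|x|^{-1}$ otherwise. For large $C_1$, the function $I_1$ is a lower bound for $I$ minus the IMS error on $\operatorname{supp}\theta_{Z+1}\cap\{|x|\ge1\}$. Also $|I_1|\le C|x|^{-1}$.

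Let $\Psi$ be supported in $\{|y|\ge L\}$, with $L$ large. The function $u=\sqrt{Z+1}\,\theta_{Z+1}\Psi$ is antisymmetric in the first $Z$ electrons. We decompose it as
$$u=\phi_M\otimes f+v,\qquad Qv=v,\qquad f\in L^2(\mathbb R^3;\mathbb C^2)\otimes\mathcal F .$$
Both $f$ and $v$ vanish for $|x|<c_0L$.

Let $K=\boldsymbol\pi-k_x$, where $k_x$ acts on the last electron. *The three components of $K$ commute.* By the spectral theorem, we may therefore substitute $K$ for $P$ in (2.4) and (2.5).

By permutation symmetry, the $Z+1$ terms of the IMS formula are equal. Thus, for every nonincreasing function $w\ge0$,
$$(\mathbf H_M-\Sigma_M-w(|y|))[\Psi]\ge(H_M(K)-\Sigma_M+h+I_1-w(|x|))[u]. \tag{3.1}$$
Note also that $h[u]\ge h[f]$.

Put
$$d=\sum_{l\le Z}y_l,\qquad\mathcal E(x)=\frac x{|x|^3},\qquad q_M=\frac12\Big\langle\phi_M,\sum_{l\le Z}(y_{l,3}^2-y_{l,1}^2)\phi_M\Big\rangle .$$
Taylor's formula in $y'$ and (2.2) give
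$$\begin{aligned}
I_1\phi_M&=(d\cdot\mathcal E)\phi_M+O(|x|^{-3})\quad\text{in }\mathcal H_Z,\\
\langle\phi_M,I_1\phi_M\rangle&=q_M\,\partial_3^2|x|^{-1}+O(|x|^{-5}).
\end{aligned} \tag{3.2}$$
In the second line, the terms of odd order vanish by parity. The quadratic term takes this form because of axial symmetry and $\Delta|x|^{-1}=0$. All these estimates are uniform for large $M$.

Fix $C_2>0$ and let $W(r)=C_2(r\log r)^{-2}$.

**Lemma 3.1.** *For $L\ge L_0$, on functions supported in $\{|y|\ge L\}$,*
$$N^-(\mathbf H_M-\Sigma_M-2W(|y|))\le C\kappa^{-1}(\log L)^{-2}.$$
*The constants $L_0$ and $C$ are uniform for large $M$.*

*Proof.* Insert (2.4) into (3.1). By (3.2),
$$2|\langle I_1\phi_Mf,v\rangle|\le\frac\gamma2\|v\|^2+C\int|x|^{-4}|f|^2 .$$
For large $L$, the other terms containing $v$ have a nonnegative sum with the remaining $\frac\gamma2\|v\|^2$. Moreover, $C|x|^{-3}\le W(|x|)$ on the support of $f$. Hence
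$$(\mathbf H_M-\Sigma_M-2W)[\Psi]\ge(\kappa K^2+h-U)[f],\qquad U=3W(|x|)1_{|x|\ge c_0L}.$$
The map $\Psi\mapsto f$ is linear, and it is injective on any subspace where the left side is negative. Since $\int U^{3/2}dx\le C(\log L)^{-2}$, Proposition A.1 completes the proof. ∎

### 3.2. The main theorems

**Theorem 3.2.** *The number $\mathcal N(M)$ is finite for every regular $M$. In particular, it is finite:*

*(i) for $Z=1$, all $B>0$ and all $M>0$;*

*(ii) for any $Z$ and $B$ satisfying (S), and all $M\ge M_0(Z,B)$.*

**Theorem 3.3.** *Under (S), the spectrum of $H_{Z+1}$ below $E$ consists of eigenvalues $E-\varepsilon_i$, counted with multiplicity, and $\sum\varepsilon_i<\infty$. Moreover,*
$$\lim_{M\to\infty}\frac{\mathcal N(M)}M=\frac1{2B}\sum_i\varepsilon_i .$$

*Proof of Theorems 3.2 and 3.3.*

(a) *Localization.* Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $\pi/2$ on $[2,\infty)$. We use the partition formed by the cosine and sine of $\vartheta(\log|y|/\log L)$.

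Its IMS error is at most $W_L=W(|y|)1_{|y|\ge L}$ if $C_2$ is large enough. This choice is independent of $L$ and of $M\ge1$. Lemma 3.1 gives, for $t\in\{0,1\}$,
$$N^-(\mathbf H_M-\Sigma_M-tW_L)\le N_{\rm int}+C\kappa^{-1}(\log L)^{-2}. \tag{3.3}$$
Here $N_{\rm int}$ is $N^-(\mathbf H_M-\Sigma_M-(1+t)W_L)$ on functions supported in the ball $|y|\le L^2$.

Let $X$ be the Dirichlet realization of $H_{Z+1}-E-(1+t)W_L$ in this ball. It has compact resolvent. Since $A$ is bounded on the ball, $k^2\le C_L(X+C_L)$.

(b) *Finiteness.* For $0<\epsilon\le1/M$,
$$M^{-1}|\boldsymbol\pi-k|^2\ge\epsilon\big(\tfrac12\boldsymbol\pi^2-k^2\big).$$
If $\epsilon$ is small, the interior form is therefore at least $\frac12X+\frac\epsilon2\boldsymbol\pi^2-C$. This operator has compact resolvent, so $N_{\rm int}<\infty$. With Propositions 2.1 and 2.2, this proves Theorem 3.2.

(c) *Upper bound.* Use $|\boldsymbol\pi-k|^2\ge(1-\delta)\boldsymbol\pi^2-\delta^{-1}k^2$. For fixed $L$ and $\delta$, the interior form is at least
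$$\Big(1-\frac CM\Big)X+\frac{(1-\delta)B(2\nu+1)-C}M .$$
For large $M$, positive eigenvalues of $X$ contribute nothing to the count. Each of the finitely many eigenvalues $\lambda\le0$ contributes at most $M|\lambda|/(2B(1-\delta))+O(1)$.

Write $\operatorname{Tr}T_-$ for the sum of the moduli of the negative min–max values of $T$. Letting $\delta\to0$, we obtain
$$\limsup_{M\to\infty}M^{-1}N_{\rm int}\le(2B)^{-1}\operatorname{Tr}X_-<\infty. \tag{3.4}$$

(d) *Lower bound.* Take any finite-dimensional space of test functions in $\mathcal H_{Z+1}$. Diagonalize the form of $H_{Z+1}-E-tW_L$ on it, with eigenvectors $v_i$ and eigenvalues $\lambda_i$.

Use $\Sigma_M\ge E$ and $|\boldsymbol\pi-k|^2\le(1+\delta)\boldsymbol\pi^2+(1+\delta^{-1})k^2$. The form of $\mathbf H_M-\Sigma_M-tW_L$ is then negative on the span of those $v_i\otimes e_n$ for which
$$\lambda_i+M^{-1}\big((1+\delta)B(2n+1)+C\big)<0 .$$
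Consequently,
$$\liminf_{M\to\infty}M^{-1}N^-(\mathbf H_M-\Sigma_M-tW_L)\ge(2B)^{-1}\operatorname{Tr}(H_{Z+1}-E-tW_L)_- . \tag{3.5}$$

(e) *Conclusion.* Take $t=1$, $L=L_0$ and $\kappa=1/(2M)$ in (3.3)–(3.5). This shows that
$$\operatorname{Tr}(H_{Z+1}-E-W_{L_0})_-<\infty .$$
In particular, the spectrum below $E$ is discrete and $\sum\varepsilon_i<\infty$.

Since $0\le W_L\le W_{L_0}$ and $\|W_L\|_\infty\to0$, dominated convergence for the min–max values gives
$$\operatorname{Tr}(H_{Z+1}-E-W_L)_-\to\sum\varepsilon_i\qquad(L\to\infty).$$
Now take $t=0$. Then $\operatorname{Tr}X_-\le\operatorname{Tr}(H_{Z+1}-E-W_L)_-$, so (3.3) and (3.4) give the upper bound as $L\to\infty$. The lower bound is (3.5). ∎

## 4. Asymptotics of the largest angular momentum

### 4.1. Main theorem (statement)

Let $q=q_\infty$ and define
$$\alpha_\perp=\langle d_1\phi,G^{-1}d_1\phi\rangle,\qquad\alpha_\parallel=\langle d_3\phi,G^{-1}d_3\phi\rangle,\qquad\Lambda=3\alpha_\perp+\alpha_\parallel+q^2>0 .$$
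By parity $d_a\phi\perp\phi$, so $G^{-1}$ acts here as the reduced resolvent of the atom. Thus $2\alpha_\perp$ and $2\alpha_\parallel$ are the polarizabilities across and along the field.

**Theorem 4.1.** *Assume (S), and let $j_*=(\pi\Lambda B/54)^{1/2}M^{1/4}$. For every $\epsilon>0$ there are $j_0$ and $M_0$ such that, for $M\ge M_0$:*

*(i) if $j\ge(1+\epsilon)j_*$, then $\mathbf H_M$ has no spectrum below $\Sigma_M$ in the sector $\mathcal J=j$;*

*(ii) if $j_0\le j\le(1-\epsilon)j_*$, then it has an eigenvalue below $\Sigma_M$ in that sector.*

We need some notation. By axial symmetry,
$$\alpha(x):=G^{-1}[(d\cdot\mathcal E)\phi]=\frac{\alpha_\perp|x_\perp|^2+\alpha_\parallel x_3^2}{|x|^6}.$$
Put $w_0=\pi\Lambda/16$. Then
$$\int_{\mathbb R}\Big(q^2(\partial_3|x|^{-1})^2+\alpha(x)\Big)dx_3=\frac{2w_0}{|x_\perp|^3},\qquad j_*^4=\frac{64}{729}w_0^2B^2M. \tag{4.1}$$

Let $L_3\phi=\ell\phi$. Then $L_3\phi_M=\ell\phi_M$ for large $M$, since $\phi_M\to\phi$. Put $j'=j-\ell$.

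For $F=\sum_nu_n\psi_{n+j'}\otimes e_n$, the formulas of Section 2.1 give
$$K_\perp^2[F]=2B\sum_{n\ge0}\big|\sqrt{n+1}\,u_{n+1}-\sqrt{n+j'+1}\,u_n\big|^2. \tag{4.2}$$

### 4.2. Proof of Theorem 4.1: absence of bound states

Fix a small $\delta>0$, and let $j$ and $M$ be large depending on $\delta$. Let $\Psi$ lie in the sector $\mathcal J=j$.

(a) *The inner zone.* Put $L^2=j/(4B)$. Split $\Psi$ by a radial partition whose transition region is $L\le|y|\le2L$. The IMS error is at most $w(|y|)$, where $w=CL^{-2}1_{[0,2L]}$. Both parts remain in the sector, on which $L_3\ge j$.

We have
$$L_3=\sum_l(y_l\times\Pi_l)_3+\frac B2\sum_l|y_{l,\perp}|^2.$$
Let $T$ be the expectation of $\sum\Pi_l^2$ in the normalized inner part. Then $j\le2L\sqrt T+2BL^2$, that is, $T\ge Bj/4$. Since $H_{Z+1}\ge\frac12\sum\Pi_l^2-C$, the inner part makes a nonnegative contribution to $\mathbf H_M-\Sigma_M-w$.

(b) *Reduction to one electron.* Apply (3.1) and (2.5) to the outer part. The resulting function $f$ satisfies $(L_3-\nu)f=j'f$.

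The terms containing $v$ are at least
$$(1-2\delta)G[v]+2\operatorname{Re}\langle I_1\phi_Mf,v\rangle\ge-\frac1{1-2\delta}\int G^{-1}[I_1\phi_M]\,|f|^2dx .$$
By Proposition 2.1, $d_a\phi_M\to d_a\phi$ and $q_M\to q$. Hence (3.2) bounds the outer contribution from below by
$$\Big(\frac{1-\delta}MK_\perp^2+h+q_M\partial_3^2|x|^{-1}-\alpha(x)-C\delta|x|^{-4}-w(|x|)\Big)[f].$$

(c) *Reduction along the magnetic lines.* For $|x_\perp|>2L$, apply (A.3) in $x_3$, with
$$S=q_M|x|^{-1},\qquad V=\alpha+C\delta|x|^{-4}.$$
For $|x_\perp|\le2L$, the whole potential is at least $-C/j$ on the support of $f$. By (4.1), the form is therefore at least
$$\Big(\frac{1-\delta}MK_\perp^2+h_\perp-\omega(x_\perp)\Big)[f],$$
where
$$\omega=\begin{cases}C/j,&|x_\perp|\le2L,\\(1+C\delta)w_0^2|x_\perp|^{-6},&|x_\perp|>2L.\end{cases}$$

(d) *The lowest Landau level.* The operator $K_\perp^2$ commutes with $\mathcal P$, and
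$$\omega\le(1+\delta)\mathcal P\omega\mathcal P+(1+\delta^{-1})(1-\mathcal P)\omega(1-\mathcal P).$$
For large $j$, the last term is dominated by $h_\perp$. Thus it suffices to consider vectors $F$ as in (4.2).

Put $s=n+j'$. The operator $\mathcal P\omega\mathcal P$ is diagonal in the basis $\psi_s$. Under $|\psi_s|^2dx_\perp$, the mean of $\tau^{-3}$ is $1/(s(s-1)(s-2))$. The set $|x_\perp|\le2L$ is $\{\tau\le j/2\}$. Its probability is at most $e^{j/2}2^{-s-1}$, which is exponentially small in $s$. Hence
$$\langle\psi_s,\omega\psi_s\rangle\le(1+C\delta)\frac{w_0^2B^3}{8(s+1)^3}. \tag{4.3}$$

(e) *A discrete Hardy inequality.* Expand (4.2) and use $2|u_nu_{n+1}|\le|u_n|^2+|u_{n+1}|^2$. This gives
$$\begin{aligned}
K_\perp^2[F]&\ge B\sum_n\Big((\sqrt{s+1}-\sqrt{n+1})^2+(\sqrt s-\sqrt n)^2\Big)|u_n|^2\\
&\ge2B\sum_n(\sqrt{s+1}-\sqrt{n+1})^2|u_n|^2 .
\end{aligned}$$
Write $s+1=j'\cosh^2t$ and $n+1=j'\sinh^2t$. The last coefficient becomes $j'e^{-2t}$. The minimum of $e^{-2t}\cosh^6t$ is $729/1024$, attained at $\tanh t=1/3$. Therefore
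$$K_\perp^2[F]\ge\frac{729}{512}Bj'^4\sum_n\frac{|u_n|^2}{(s+1)^3}.$$
Comparing with (4.3) and (4.1), we see that the form is nonnegative when $j'^4\ge(1+C\delta)j_*^4$. This proves (i).

### 4.3. Proof of Theorem 4.1: existence of bound states

We construct a trial function that does not depend on $M$. Here $o(\cdot)$ refers to $j\to\infty$. Put
$$R^2=\frac{9j}{4B},\qquad\beta=w_0R^{-3},\qquad\text{so that}\quad\beta^2=\frac{64}{729}w_0^2B^3j^{-3}.$$

(a) *The transversal factor.* In (4.2), take $u_n$ proportional to $\eta((n-j/8)/j^{3/4})$, with a fixed nonzero $\eta\in C_0^\infty(-1,1)$, and normalize $F$. Since $(\sqrt{9/8}-\sqrt{1/8})^2=1/2$,
$$K_\perp^2[F]=(1+o(1))Bj .$$
Under $|F|^2dx_\perp$, the ratio $|x_\perp|/R$ tends to $1$ in probability. The mass of the set $|x_\perp|\le3R/4$ is $O(j^{-\infty})$.

Multiply $F$ by a radial cutoff that vanishes for $|x_\perp|\le R/2$ and equals $1$ for $|x_\perp|\ge3R/4$, and normalize again. These properties persist, and $h_\perp[F]=O(j^{-\infty})$.

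(b) *The longitudinal factor.* Put
$$S(x_3)=q\int|F|^2|x|^{-1}dx_\perp,\qquad V(x_3)=\int|F|^2\alpha\,dx_\perp .$$
Let $f$ be the normalization of $F\,e^{S(x_3)-\beta|x_3|}$.

We have $\|S\|_\infty=O(R^{-1})$ and $\beta R\to0$. Rescale $x_3$ by $R$ and use dominated convergence and (4.1). This gives
$$\int(S'^2+V)e^{2S-2\beta|x_3|}dx_3=(2+o(1))\beta .$$
Identity (A.2) now yields
$$(h+q\,\partial_3^2|x|^{-1}-\alpha)[f]=-(1+o(1))\beta^2. \tag{4.4}$$
The same rescaling shows that
$$h[f]+\int|x|^{-4}|f|^2=O(\beta^2). \tag{4.5}$$

(c) *The polarized atom.* Let $\tilde\phi$ be a radial cutoff of $\phi$ to $|y'|\le R/4$. By (2.2), the resulting errors are $O(j^{-\infty})$.

Given $\delta>0$, let $\xi_a$ be a radial cutoff of $G^{-1}d_a\phi$, at a fixed radius so large that the error in the form norm is at most $\delta$. Put
$$u=(\tilde\phi-\mathcal E\cdot\xi)f .$$
This function lies in the sector $\mathcal J=j$, and $\|u\|=1+o(1)$. On its support $|y'|\le R/4$ and $|x|\ge R/2$. The terms in its antisymmetrization thus have disjoint supports, so antisymmetrizing does not change its Rayleigh quotient.

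The functions $\tilde\phi$ and $\xi_a$ have opposite parities. Their cross terms therefore vanish for both $H_Z-E$ and $h$. The expansion used in (3.2) gives, for each $x$ in the support of $f$,
$$(H_Z-E+I)[\tilde\phi-\mathcal E\cdot\xi]\le q\,\partial_3^2|x|^{-1}-\alpha(x)+C\delta|x|^{-4}+O(j^{-\infty}).$$
Since $h=(\sigma\cdot\Pi)^2$, estimate (4.5) also gives
$$h[\mathcal E_af]\le CR^{-4}h[f]+C\int|x|^{-6}|f|^2=o(\beta^2).$$
Together with (4.4) and (4.5), these bounds imply
$$(H_{Z+1}-E)[u]\le-(1-C\delta-o(1))\beta^2 .$$

(d) *The recoil energy.* Write $\boldsymbol\pi-k=K-k'$, where $k'$ acts on the atom. We have $\|k'u\|=O(1)$ and $\|Ku\|^2=(1+o(1))Bj$. Since $\Sigma_M\ge E$,
$$(\mathbf H_M-\Sigma_M)[u]\le\frac{Bj}M\Big(1+o(1)-(1-C\delta-o(1))\frac{j_*^4}{j^4}\Big).$$
For small $\delta$, this is negative when $j_0\le j\le(1-\epsilon)j_*$. By Theorem 3.2, the spectrum below $\Sigma_M$ consists of eigenvalues. This proves (ii). ∎

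### 4.4. Discussion

**Remark 4.2.** The quadrupole potential decays more slowly than the polarization potential, but its integral along each magnetic line vanishes. It acts at second order and is attractive for either sign of $q$.

**Remark 4.3.** First-order perturbation theory in $1/M$ keeps only $n=0$ in (4.2). It gives the exponent $1/4$, but with a constant too small by the factor $(729/1024)^{1/4}$. The trial states that reach the true endpoint have $n\approx j/8$.

**Problem 4.4.** Our results do not cover degenerate atomic ground states, or masses that are not regular when $Z\ge2$. Is $\mathcal N(M)$ always finite in these cases?

## Appendices

### A.1. An estimate of Cwikel–Lieb–Rozenblum type

**Proposition A.1.** *If $0\le U(x)\le B$ and $\kappa>0$, then on $L^2(\mathbb R^3;\mathbb C^2)\otimes\mathcal F$*
$$N^-(\kappa K^2+h-U)\le C\kappa^{-1}\int U^{3/2}dx .$$

*Proof.* We have $U\le2\mathcal PU\mathcal P+2(1-\mathcal P)U(1-\mathcal P)$, and $h_\perp$ dominates the last term. It thus suffices to estimate $N^-(T-2\mathcal PU\mathcal P)$, where $T=\kappa K_\perp^2+p_3^2$ on the range of $\mathcal P$.

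(a) Realize $k_\perp=\sqrt B(t,-D_t)$ on $\ker h_\perp\cong L^2(\mathbb R)$, and $(\pi_1,\pi_2)=\sqrt B(t',D_{t'})$ on $\mathcal F\cong L^2(\mathbb R)$. The joint spectral measure of $K_\perp/\sqrt B$ in the vector $v\otimes e$ has the density
$$(a,b)\mapsto\frac1{2\pi}\Big|\int v(t)e(t+a)e^{-ibt}dt\Big|^2 .$$
Summing over an orthonormal basis of vectors $e$ gives $\|v\|^2/(2\pi)$.

Evaluation at a point of $\mathbb R^2$ is given on $\ker h_\perp$ by a vector with $\|v\|^2=B/(2\pi)$. Hence, for $\Phi\ge0$, the diagonal of the kernel of $\Phi(T)$, traced over spin and $\mathcal F$, equals
$$(2\pi)^{-3}\int_{\mathbb R^2}\int_{\mathbb R}\Phi(\kappa|P|^2+\xi^2)\,d\xi\,dP. \tag{A.1}$$
For $\Phi(T)=T^{-1}1_{T\le\lambda}$, this is $\sqrt\lambda/(2\pi^2\kappa)$.

(b) We follow [Ru, Fr]. Let $f_1,\dots,f_m$ be a $T$-orthonormal basis of a subspace on which the form is negative, and put $\rho(x)=\sum|f_i(x)|^2$. Since
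$$\sum_i|1_{T\le\lambda}f_i\rangle\langle1_{T\le\lambda}f_i|\le T^{-1}1_{T\le\lambda},$$
formula (A.1) and the triangle inequality give
$$\begin{aligned}
m&=\int_0^\infty\sum_i\|1_{T>\lambda}f_i\|^2d\lambda\\
&\ge\int\!\!\int_0^\infty\Big(\sqrt\rho-\frac{\lambda^{1/4}}{\sqrt{2\pi^2\kappa}}\Big)_+^2d\lambda\,dx=c\kappa^2\int\rho^3dx .
\end{aligned}$$
On the other hand, $m\le2\int U\rho\le2\|U\|_{3/2}\|\rho\|_3$. The two inequalities prove the claim. ∎

### A.2. The one-dimensional operator

**Proposition A.2.** *Let $S$, $S'$ and $S''$ be real and bounded, with $S'\in L^2(\mathbb R)$, and let $0\le V\in L^1(\mathbb R)$. For $f=e^Sg\in H^1(\mathbb R)$,*
$$\int\big(|f'|^2+(S''-V)|f|^2\big)=\int e^{2S}\big(|g'|^2-(S'^2+V)|g|^2\big). \tag{A.2}$$
*Consequently,*
$$-\frac{d^2}{dz^2}+S''-V\ge-\frac14e^{8\|S\|_\infty}\Big(\int(S'^2+V)\Big)^2. \tag{A.3}$$

*Proof.* Integration by parts gives (A.2). Put $m=e^{2\|S\|_\infty}$ and $J=\int(S'^2+V)$. Since $\|g\|_\infty^2\le\|g\|\|g'\|$, the right side of (A.2) is at least
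$$m^{-1}\|g'\|^2-mJ\|g\|\|g'\|\ge-\tfrac14m^3J^2\|g\|^2\ge-\tfrac14m^4J^2\|f\|^2. \qquad∎$$

### A.3. The moving hydrogen atom

**Proposition A.3.** *Let $Z=1$ and $0<M<\infty$. The bottom $E_M$ of the spectrum of $H_M(0)$ is a simple isolated eigenvalue, and*
$$\inf\operatorname{Spec}H_M(P)\ge E_M+c\min(|P|^2,1)$$
*for some $c>0$.*

*Proof.* Spin down costs the additional energy $2B$, so we consider spin up. Put $\mu=1+1/M$. The component $P_3$ adds $P_3^2/(M+1)$ to the energy, so we may take $P_3=0$.

A magnetic translation transforms $H_M(P)$ into
$$H_\perp+\mu p_3^2-\big(|\zeta+z|^2+y_3^2\big)^{-1/2},\qquad H_\perp=\Pi_\perp^2-B+M^{-1}k_\perp^2 .$$
Here $\zeta=y_1+iy_2$, and $z\in\mathbb C$ satisfies $|z|=|P|/B$. Denote the bottom of the spectrum by $e(z)$.

(a) *The ground state at $P=0$.* The Coulomb potential is relatively form compact, so the essential spectrum starts at $B/M$. A trial function formed from the ground state of $H_\perp$ and a slowly varying function of $y_3$ gives $e(0)<B/M$.

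Since $k^2=\Pi^2+2BL_3$,
$$H_M(0)=\mu\Pi^2-|y|^{-1}-B+2BL_3/M .$$
After scaling, $\mu\Pi^2-|y|^{-1}$ is the clamped hydrogen operator, whose ground state has $L_3=0$ [AHS2]. The bottom of a sector $L_3=m$ therefore exceeds that of the sector $L_3=0$ by at least $2Bm/M$ if $m>0$. For $m<0$, comparison with the clamped operator in the sector $|m|$ gives the excess $2B|m|$. In the sector $L_3=0$, the Perron–Frobenius theorem gives simplicity.

(b) *A Gaussian trace.* Write $\Pi_1+i\Pi_2=\sqrt{2B}\,a$ and $k_1+ik_2=\sqrt{2B}\,b^*$. Then
$$H_\perp=\omega_1a^*a+\omega_2b^*b+B/M,\qquad\zeta=-i\sqrt{2/B}\,(b^*-a),$$
with $\omega_1=2B$ and $\omega_2=2B/M$.

Put $\zeta(t)=e^{tH_\perp}\zeta e^{-tH_\perp}$. In the Gibbs state at inverse temperature $\beta$, the time-ordered covariance of $\zeta(t)$ and $\bar\zeta(0)$ is the $\beta$-periodic function
$$\Gamma(t)=\frac2B\Big(\frac{e^{-\omega_1t}}{1-e^{-\beta\omega_1}}+\frac{e^{\omega_2t}}{e^{\beta\omega_2}-1}\Big),\qquad0\le t\le\beta .$$
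It is continuous on the circle and satisfies $\mathcal L\Gamma=\varsigma\delta_0$, where
$$\mathcal L=(\partial+\omega_1)(\omega_2-\partial),\qquad\varsigma=2(\omega_1+\omega_2)/B.$$

Fix distinct times $t_1,\dots,t_n$. Put $C=(\Gamma(t_i-t_j))$ and $D=\operatorname{diag}(s_j)$. For small $s_j$, Wick's theorem gives the time-ordered expectation
$$\Big\langle\prod_je^{-s_j|\zeta(t_j)+z|^2}\Big\rangle=\frac{e^{-\varkappa|z|^2}}{\det(1+CD)}, \tag{A.4}$$
where $\varkappa=\sum s_jv_j$ and $v=(1+CD)^{-1}\mathbf 1$.

We claim that $\det(1+CD)>0$ and $\varkappa\ge0$ whenever all $s_j\ge0$. Suppose that $(1+CD)v=r\mathbf 1$, with $v$ real and $r\in\{0,1\}$. Put
$$g(t)=r-\sum_j\Gamma(t-t_j)s_jv_j .$$
Then $g(t_j)=v_j$, and $\mathcal Lg=r\omega_1\omega_2$ between the points $t_j$. At $t_j$, the derivative $g'$ jumps by $\varsigma s_jg(t_j)$.

Suppose that $g$ has a negative minimum. At that point the jump is nonpositive, so both one-sided derivatives vanish. The right second derivative is then nonnegative. This gives $\mathcal Lg<0$ just to the right of the point, a contradiction. Thus $g\ge0$.

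For $r=0$, the same argument applies to $-g$, so $v=0$. Hence the determinant never vanishes, and it is positive by continuity. For $r=1$, we obtain $\varkappa\ge0$.

By Mehler's formula, the left side of (A.4) is an absolutely convergent Gaussian integral, analytic near $[0,\infty)^n$. Thus (A.4) holds for all $s_j\ge0$.

(c) *Concavity.* Restrict $y_3$ to $(-m,m)$, with Dirichlet conditions, and replace $1/r$ by
$$\int_{1/m}^me^{-sr^2}\frac{ds}{\sqrt{\pi s}} .$$
The Dyson series for the trace of the heat semigroup converges absolutely. Each integrand factors into a transversal trace, given by (A.4), and a nonnegative longitudinal trace. The full trace therefore has the form $\int e^{-\varkappa|z|^2}d\rho(\varkappa)$, with a positive measure $\rho$ on $[0,\infty)$.

Its negative logarithm is concave and nondecreasing in $|z|^2$. Divide by $\beta$, let $\beta\to\infty$, and then let $m\to\infty$. It follows that $e(z)$ is concave and nondecreasing in $|z|^2$.

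Finally, split the Coulomb term at $|\zeta|=|z|/2$. Hardy's inequality and the transversal confinement bound it by $C|z|^{-1}(H_\perp+p_3^2+1)$. Hence $e(z)\to B/M>e(0)$ as $|z|\to\infty$. A nonconstant concave nondecreasing function of $|z|^2$ satisfies $e(z)-e(0)\ge c\min(|z|^2,1)$. ∎

## Comments

The physical picture is due to Bezchastnov, Schmelcher and Cederbaum [BSC1–BSC3]. They calculated the binding energies of the magnetically induced states, predicted the termination of the series, and described the ladders of ionic excitations that are counted in Theorem 3.3.

The discrete spectra of many-particle systems with finite masses in a magnetic field were studied by Vugalter and Zhislin [VZ1, VZ2] and Zhislin [Zh]. These works include infiniteness results for atoms and positive ions. Logarithmic cutoffs of the kind used in Section 3 are a standard tool of these authors. For the difficulties caused by neutral clusters, see Gérard and Łaba [GL]. Without a magnetic field, Hill [Hi] proved that H$^-$ has exactly one bound state.

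Section 4.2(c)–(d) replaces the operator along each magnetic line by its weakly bound energy and uses that energy as a potential in the lowest Landau level. For one-particle operators, this technique is developed by Ivrii [Ivr]; see also Raikov [Rai]. Weak coupling on the line, including potentials of mean zero, goes back to Simon [Si].
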